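# Exact Threshold for the Classical Simulation of Mode Entanglement in Random Multimode Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when two classical signals can reproduce all projective measurements on a noisy mode-entangled state. For an open set of two-qubit states crossed by the CHSH boundary, we prove that this is possible exactly when the CHSH inequality holds. This gives the exact length beyond which mode entanglement can be simulated classically in two random waveguides with strongly correlated perturbations. For independent perturbations, the length is located to within 1.6%.

## Introduction

The two lowest transverse modes of a waveguide form a qubit. Fu, Si, Tang and Deng [1] proposed mode-entangled states of two such waveguides as a classical simulation of entanglement. They obtained the value $2\sqrt2$ for the Clauser–Horne–Shimony–Holt (CHSH) expression [2] and noted that random mode coupling destroys the violation. Two separated classical fields, however, obey the CHSH inequality [3], so that value belongs to the two-photon state. A classical simulation requires a local hidden variable model, which an entangled state can have only after noise has acted [4].

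The Horodecki criterion [5] decides whether the CHSH inequality is violated. Whether a local model exists is much harder to decide. Using Krivine's work [6], Acín, Gisin and Toner [7] showed that the two questions coincide for Werner states if one party measures in a plane. They also discussed the possibility that this holds for Bell-diagonal states with unrestricted projective measurements. Vértesi [8] showed that it fails for Werner states. Their threshold is $1/K_G(3)$, where $K_G(3)$ is a Grothendieck constant, for projective [7] and general [9] measurements. Its value is unknown, and the latest computations, reviewed in [10], place it between $0.69193$ and $0.69236$. Numerical local models [10–12] approximate the Bloch sphere by a polytope and lose some visibility, so they do not reach a threshold exactly. To our knowledge, no locality threshold for all projective measurements that lies strictly inside the entangled two-qubit states has been evaluated in closed form.

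Here we determine a full-dimensional piece of this boundary. Let $t_1\ge t_2\ge t_3$ be the singular values of the correlation matrix of a two-qubit state, and let $\mathbf n_A,\mathbf n_B$ be its local Bloch vectors.

**Main result.** *There is a constant $\delta>0$ such that every two-qubit state with*

$$t_3\le \tfrac7{16},\qquad t_2\ge(1-\delta)t_1,\qquad |\mathbf n_A|,|\mathbf n_B|\le\delta \tag{1}$$

*has a local model for all projective measurements if and only if $t_1^2+t_2^2\le1$.*

For these states, no Bell test with projective measurements improves on CHSH, however many settings it uses. The proof builds on two ideas of Krivine [6]: a recursion over odd harmonics, and Gaussian rounding of the sine of a correlation. The new steps extend the model from the equator to the whole sphere without loss of visibility, and show that it is stable under perturbation.

Section I defines the simulation problem, and Section II treats strategies on the equator. Section III constructs the model at the CHSH threshold. Section IV extends it to all states satisfying (1). Section V applies the result to random waveguides, and Section VI concludes.

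## I. Classical analogs of the correlations of two dual-mode waveguides

Take $|\mathrm{TE}_0\rangle$ and $|\mathrm{TE}_1\rangle$ as the eigenstates of $\sigma_z$. A lossless mode analyzer measures $x\cdot\sigma$ for a unit vector $x$. Let Alice and Bob use the settings $x$ and $y$, and put $T_{ij}=\langle\sigma_i\otimes\sigma_j\rangle$. The state is *local* if there are jointly distributed random functions $a,b$, with values in $[-1,1]$, such that

$$\mathbb E\,a(x)=\mathbf n_A\cdot x,\qquad \mathbb E\,b(y)=\mathbf n_B\cdot y,\qquad \mathbb E\,a(x)b(y)=x\cdot Ty. \tag{2}$$

For classical fields, $a$ and $b$ are the normalized intensity differences at the analyzers. Weighting each realization by the product of the two total intensities puts the correlation function of [1] in the form $\mathbb E\,ab$ [3]. Conversely, any local model can be run with classical signals and local processing.

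We call any kernel of the form $\mathbb E\,a(x)b(y)$ local. Locality survives mixing, relabeling of settings, and multiplication by $f(x)g(y)$ with $|f|,|g|\le1$. A shared random sign removes the marginals. A local bilinear kernel extends to the unit balls through the response $|x|\,a(x/|x|)$.

The maximal CHSH value is $2\sqrt{t_1^2+t_2^2}$ [5], which proves the "only if" part of the main result. For the converse, write

$$x=(r\cos\alpha,r\sin\alpha,z),\qquad y=(r'\cos\beta,r'\sin\beta,z'),\qquad \Delta=\beta-\alpha,$$

with $s=r^2$ and $h=z^2=1-s$, and likewise $s',h'$. The central object is

$$K_t(x,y)=\frac{rr'\cos\Delta}{\sqrt2}+t\,zz'. \tag{3}$$

The Bell-diagonal state with $T=\mathrm{diag}(v,v,-t)$ has eigenvalues $(1\pm2v+t)/4$ and, twice, $(1-t)/4$. At $v=1/\sqrt2$ it therefore exists only for $t\ge\sqrt2-1\approx0.414$, and Krivine's planar kernel $K_0$ belongs to no two-qubit state. For $\sqrt2-1<t<7/16$, the state has full rank, is entangled, and lies in the interior of the set (1). It is also steerable, since $2v+t>\sqrt3$ [13], so no hidden-state model can describe it.

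Say that a kernel $G$ has *profile* $N$ if $G(x,y)=\langle U(x),V(y)\rangle$ in a real Hilbert space, with $|U(x)|^2\le N(h)$ and $|V(y)|^2\le N(h')$. Profiles add under sums and multiply under products. The kernel $\cos m\Delta$ has profile $1$, and $\pm f(z)f(z')$ has profile $f^2$.

If $N\le1$, pad $U$ and $V$ orthogonally to unit length and output the signs of their products with a shared Gaussian vector. Grothendieck's identity gives

$$G\text{ has profile }1\quad\Longrightarrow\quad \tfrac2\pi\arcsin G\text{ is local}. \tag{4}$$

We need two further rules for profiles. For $0\le c<1$ and $0\le s_0\le1$,

$$1-css'=\frac{(1-cs_0s)(1-cs_0s')-c(s-s_0)(s'-s_0)}{1-cs_0^2}.$$

Hence $1-css'$ has profile

$$1-cs^2+\frac{2c(s-s_0)^2}{1-cs_0^2}. \tag{5}$$

Next, let $Q(\xi)=\sum_k q_k\xi^k$ be a polynomial with $Q(1)\ne0$, and put $d(s)=Q(s)-Q(1)$. Then

$$Q(ss')=\frac{Q(s)Q(s')-d(s)d(s')}{Q(1)}+\sum_kq_k(1-s^k)(1-s'^k).$$

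Hence $Q(ss')$ has profile

$$|Q(1)|+2|d|+\frac{2d^2}{|Q(1)|}+h^2\sum_kk^2|q_k|. \tag{6}$$

## II. Superposition of local strategies on the equator

In this section $m$ is odd and positive. A function is *antiperiodic* if it changes sign under a shift by $\pi$. Put $e_m(\Delta)=\cos(m\pi/4)\cos m\Delta$, so that $e_m(\pi/4)=1/2$ and $K_0=rr'e_1$.

Let $\lambda$ be uniform on the circle, and let $\lambda'-\lambda$ be independent of it with density $\cos2(\lambda'-\lambda)$ on $[-\pi/4,\pi/4]$. The Fourier coefficients of this density are

$$\hat w_m=\frac{4\cos(m\pi/4)}{4-m^2}.$$

The responses $\operatorname{sgn}\cos(\alpha-\lambda)$ and $\operatorname{sgn}\cos(\beta-\lambda')$ have the correlation

$$H=\sum_m\frac{8\hat w_m}{\pi^2m^2}\cos m\Delta=\eta_1e_1-\sum_{m\ge3}\eta_me_m,\qquad \eta_m=\frac{32}{\pi^2m^2|m^2-4|}. \tag{7}$$

Directly, $H(\pi/4)=\mathbb E\big[1-\frac2\pi|\frac\pi4-\lambda'+\lambda|\big]=\frac12$. Hence $\eta_1=1+\sum_{m\ge3}\eta_m$, and

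$$e_1=\frac1{\eta_1}\Big(H+\sum_{m\ge3}\eta_me_m\Big) \tag{8}$$

is a convex combination. Since $e_m(\Delta)=\pm e_1(m\Delta)$, iterating (8) writes $e_1$ as a mixture of the local kernels $\pm H(n\Delta)$. Thus every $e_m$ is local. This is Krivine's argument [6], with a different smoothing density.

The decomposition leaves room for corrections. Say that a kernel $D$ has *cost* $\kappa$ if $K_0+D/\kappa$ is local. By convexity, costs add over countable sums, and any number larger than a cost is also a cost. We use three types of correction.

**(i)** *If $\sum_md_m\cos(m\pi/4)=0$, then $rr'\sum_md_m\cos m\Delta$ has cost $\sup_{m\ge3}m^4|d_m|/1.9$.*

Normalize this cost to $1$ and write the sum as $\sum\epsilon_me_m$. Then $\sum\epsilon_m=0$, and $|\epsilon_m|\le0.85\,\eta_m$ for $m\ge3$. By (7),

$$e_1+\sum_m\epsilon_me_m=0.85H+\sum_{m\ge3}(0.85\eta_m+\epsilon_m)e_m+(1-0.85\eta_1+\epsilon_1)e_1 .$$

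The weights sum to one. They are nonnegative, because the last is at least $1-0.85(2\eta_1-1)>0$.

**(ii)** *If $f(x,\beta)$ is antiperiodic in $\beta$, then $(1-r)r'f(x,\beta)$ has cost $1.7\sup|\partial_\beta f|$. The same holds with the parties exchanged.*

In the model of $K_0$, the term $H$ of (8) is used with probability $1/\eta_1$. In that event let Alice add $(1-r)F$ to her response, where

$$F=\frac{\pi\eta_1}{2\kappa}\,(\partial_\beta f)(x,\lambda'-\pi/2).$$

This is allowed, since $\pi\eta_1/2<1.7$ gives $|F|\le1$. The average over $\lambda'$ of $(\partial_\beta f)(x,\lambda'-\pi/2)\operatorname{sgn}\cos(\beta-\lambda')$ is $2f(x,\beta)/\pi$, as required.

**(iii)** *The kernel $(1-r)(1-r')f(x)g(y)$ has cost $\sup|f|\sup|g|$.*

Normalize both suprema to $1$. The parties add $\pm(1-r)f$ and $\pm(1-r')g$ to their responses, using a new shared random sign.

## III. Local model at the threshold of the Bell inequality

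To saturate CHSH through (4), we use an equatorial kernel $\sum G_m\cos m\Delta$ with value $1/\sqrt2$ at $\Delta=\pi/4$. It has $\sum|G_m|=1$ only if every nonzero $G_m$ has the sign of $\cos(m\pi/4)$. The sine of $\pi K_t/2$ already fails this test at $m=5$. We repair the signs up to $m=9$ with a small third harmonic and absorb the remainder by the corrections of Section II.

Put $X=rr'e^{i\Delta}$, $p=\operatorname{Re}X$, $q=\operatorname{Re}X^3$, and

$$A=\frac{\pi}{2\sqrt2},\qquad \varepsilon=0.01,\qquad u=A+\varepsilon,\qquad \theta=up+\varepsilon q. \tag{9}$$

At $X_*=e^{i\pi/4}$ we have $\theta=\pi/4$. The terms of $\sin\theta$ of degree at most nine in $(X,\bar X)$ are

$$S_0=\sum_{k=0}^4\frac{(-1)^k(up)^{2k+1}}{(2k+1)!}+\varepsilon q\sum_{k=0}^3\frac{(-1)^k(up)^{2k}}{(2k)!}-\frac{\varepsilon^2q^2}2\Big(up-\frac{u^3p^3}6\Big)-\frac{\varepsilon^3q^3}6. \tag{10}$$

Define

$$E_0=\sin\theta-S_0,\qquad \zeta=\sqrt2E_0(X_*),\qquad S=S_0+\zeta p,\qquad E=\sin\theta-S.$$

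Then $E(X_*)=0$ and $S(X_*)=1/\sqrt2$ exactly.

**The remainder.** On series $f=\sum f_{jk}X^j\bar X^k$ we use the submultiplicative norms

$$\|f\|_{\varrho,\tau}=\sum|f_{jk}|\,\varrho^{j+k}\tau^{j-k}.$$

The norm of $E_0$ is at most the sum of $\|up\|^i\|\varepsilon q\|^l/(i!\,l!)$ over $i+3l\ge11$ with $i+l$ odd. The table lists upper bounds. Its last column is derived below.

| $(\varrho,\tau)$ | $\Vert up\Vert$ | $\Vert\varepsilon q\Vert$ | $\Vert E_0\Vert$ | $\Vert E\Vert$ | $\sec\Vert\theta\Vert$ | $\Vert R\Vert$ |
|---|---|---|---|---|---|---|
| $(1,\,1.8)$ | 1.32 | 0.0301 | $2.9\times10^{-5}$ | $3.2\times10^{-5}$ | 4.57 | $1.5\times10^{-4}$ |
| $(1.15,\,1)$ | 1.29 | 0.0153 | $7.7\times10^{-6}$ | $1.06\times10^{-5}$ | 3.82 | $4.2\times10^{-5}$ |

For $\|E\|$ we used $|\zeta|\le\sqrt2\,(1.15)^{-11}\|E_0\|_{1.15,1}<2.4\times10^{-6}$.

We seek a series $R$ with $\sin(\theta-R)=S$. It suffices to solve

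$$R=\arcsin\big[E\sec\theta-(1-\cos R)\tan\theta\big]. \tag{11}$$

The Taylor coefficients of $\sec$ and $\tan$ are nonnegative, so $\|\sec\theta\|$ and $\|\tan\theta\|$ are at most $\sec\|\theta\|$. In both norms, the right side of (11) is therefore a contraction of the ball of radius $1.01\|E\|\sec\|\theta\|$. Iteration from $R=0$ gives a solution obeying the tabulated bounds.

Every iterate has real symmetric coefficients, contains only odd degrees, and vanishes at $X_*$. With $n=j+k$ and $m=|j-k|$, we thus have $R=\sum R_{jk}(rr')^n\cos m\Delta$ and $R(X_*)=0$. Now split

$$(rr')^n=rr'+(r^n-r)r'+r(r'^n-r')+(r^n-r)(r'^n-r'),$$

and note that $|r^n-r|\le n(1-r)$.

The first terms together are of type (i), with $|d_m|\le2(1.8)^{-m}\|R\|_{1,1.8}$. The others are of types (ii) and (iii), where for (iii) we write $\cos m\Delta$ as a sum of two products. They cost at most $(1.7+1.7+2)n^2|R_{jk}|$. Since $m^4(1.8)^{-m}<40$ and $n^2(1.15)^{-n}<28$, the cost of $R$ is at most

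$$\frac{80}{1.9}(1.5\times10^{-4})+5.4\cdot28\,(4.2\times10^{-5})<0.013. \tag{12}$$

**The Gaussian part.** Set $\Theta=\theta-R+0.7zz'$. Since $rr'+|zz'|\le1$, we have $|\Theta|<\pi/2$. We now show that

$$\sin\Theta=S\cos(0.7zz')+\cos(\theta-R)\sin(0.7zz') \tag{13}$$

has profile $1$, by bounding the profiles of its four factors.

Binomial expansion of (10) gives $S=\sum_m(rr')^mQ_m(ss')\cos m\Delta$. The coefficients of $Q_m(\xi)$, rounded in the last digit, are as follows.

| | $1$ | $\xi$ | $\xi^2$ | $\xi^3$ | $\xi^4$ |
|---|---|---|---|---|---|
| $Q_1$ | $1.120721+\zeta$ | $-0.175955$ | $7.638\times10^{-3}$ | $-6.36\times10^{-5}$ | $-8.5\times10^{-7}$ |
| $Q_3$ | $-0.048652$ | $1.464\times10^{-3}$ | $1.02\times10^{-4}$ | $-4.4\times10^{-6}$ | |
| $Q_5$ | $-6.49\times10^{-4}$ | $1.02\times10^{-4}$ | $-3.2\times10^{-6}$ | | |
| $Q_7$ | $2.02\times10^{-5}$ | $-1.1\times10^{-7}$ | | | |
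| $Q_9$ | $2.9\times10^{-7}$ | | | | |

The signs of $Q_m(1)$ are $+,-,-,+,+$, which are those of $\cos(m\pi/4)$. Therefore, with no rounding error,

$$\sum_m|Q_m(1)|=\sqrt2\,S(X_*)=1. \tag{14}$$

For $Q_1$, the table gives

$$0.9523<Q_1(1)<0.9524,\qquad |d|\le0.1609h+0.0076h^2,\qquad \sum k^2|q_k|<0.2071.$$

Its profile (6) is thus at most $Q_1(1)+0.322h+0.282h^2$.

For $m\ge3$ we use $|d|\le h\sum k|q_k|$. By (14), these four profiles sum to at most $1-Q_1(1)+0.0036h+0.0023h^2$. The factor $(rr')^m$ has profile $s^m$, which is at most $s^3$ for $m\ge3$. Hence $S$ has profile

$$s\big[1-0.0476(1-s^2)+0.3256h+0.282h^2\big]\le(1-h)(1+0.231h+0.33h^2). \tag{15}$$

By its Taylor series, $\cos(0.7zz')$ has profile

$$\cosh(0.7h)\le1+0.256h^2. \tag{16}$$

With $\xi=ss'$, the terms of $\cos\theta$ of degree at most four are

$$1-c_1\xi+\tfrac14c_1^2\xi^2-\xi(c_1-c_2\xi)\cos2\Delta+\big(c_2-\tfrac14c_1^2\big)\xi^2\cos4\Delta,$$

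where $c_1=u^2/4\approx0.314004$ and $c_2=u^4/48-u\varepsilon/2\approx0.02726>c_1^2/4$. Apply (5) with $s_0=0.7$ to $1-c_1\xi$, and with $s_0=1$ to $1-(c_2/c_1)\xi$. The terms $c_1s^2$ and $c_2s^4$ cancel, leaving at most

$$1+0.7423(h-0.3)^2+0.06s^2h^2.$$

The higher terms of $\cos\theta$ have profile

$$\big[\cosh(u+\varepsilon)-1-u^2/2-u^4/24-u\varepsilon\big]s^6\le0.0055s^6.$$

The difference $\cos(\theta-R)-\cos\theta$ has $\|\cdot\|_{1,1}$ norm below $10^{-4}$, and hence profile $10^{-4}$. Also $1-s^6\ge3sh\ge12s^2h^2$, so $0.06s^2h^2+0.0055s^6\le0.0055$. Thus $\cos(\theta-R)$ has profile

$$1.0056+0.7423(h-0.3)^2\le1.073-0.445h+0.743h^2. \tag{17}$$

Finally, $\sin(0.7zz')=0.7zz'\,(1-0.49hh'/6+\cdots)$, where the omitted terms have profile $0.00203h^4$. Applying (5) in the variable $h$, centered at $0.3$, gives the profile

$$0.7h\,(1.015-0.098h+0.085h^2). \tag{18}$$

Let $N$ be the profile of (13) obtained from the polynomial bounds (15)–(18). Multiplying out,

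$$1-N(h)\ge h\,(0.0066+0.0347h-0.0955h^2+0.0521h^3+0.0402h^4). \tag{19}$$

The arithmetic–geometric mean inequality gives

$$0.0347h+0.0521h^3\ge0.085h^2,\qquad 0.0066+0.0402h^4\ge0.032h^2.$$

So $N\le1$ on $[0,1]$, and $2\Theta/\pi$ is local by (4).

**The mixture.** Put $w=0.991A/u$. From (9), $2\theta/\pi=(u/A)K_0-(\varepsilon/A)(rr')^3e_3$. Therefore

$$K_{t_0}=w\,\frac{2\Theta}\pi+\frac{w\varepsilon}A\,(rr')^3e_3+0.009\Big[K_0+\frac{2w}{0.009\,\pi}R\Big],\qquad t_0=\frac{1.4\,w}\pi>0.4376. \tag{20}$$

The weights $w$, $w\varepsilon/A$ and $0.009$ sum to one. The bracket is local by (12), because $0.009\pi/(2w)>0.013$. Hence $K_{t_0}$ is local, with $t_0>7/16$. Shrinking or reflecting the components of $x$ now gives the following statement.

*The kernel $v\,rr'\cos\Delta+t\,zz'$ is local whenever $|v|\le1/\sqrt2$ and $|t|\le t_0$.*

This proves the main result when $t_1=t_2$ and the marginals vanish.

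## IV. Bell inequality as a complete criterion for nearby states

For a kernel $k(\alpha,\beta)$ on the equator, put

$$\mathcal B[k]=k(\alpha,\beta)+k(\alpha,\beta')+k(\alpha',\beta)-k(\alpha',\beta').$$

Call $(\alpha,\alpha',\beta,\beta')=(\varphi,\varphi+\frac\pi2,\varphi+\frac\pi4,\varphi-\frac\pi4)$ a *standard quadruple*. At each of these, $\mathcal B[e_1]$ attains its maximum $2$. Below, $C$ denotes absolute constants. We first prove a stability property of Krivine's model.

*Let $D(\alpha,\beta)$ be $C^2$ and antiperiodic in each variable. If $\mathcal B[D]$ and its gradient vanish at all standard quadruples, then $rr'D$ has cost $C\|D\|_{C^2}$.*

**Strategies that saturate CHSH.** Take antiperiodic responses $a,b=\pm1$. For each label $\varphi$, list the outputs at $\varphi+l\pi/4$ for $l\in\mathbb Z_8$, using Alice's for even $l$ and Bob's for odd $l$.

The CHSH value is $2$ exactly when this cyclic list has four consecutive plus signs. In that case there is a $J(\varphi)\in\mathbb Z_8$ such that entry $l$ is positive precisely for $l+J\in\{0,1,2,3\}$. Saturating strategies thus correspond to paths with $J(\varphi+\pi/2)=J(\varphi)+2$.

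Of the two steps $J\to J\pm1$, one flips an output of Alice and the other an output of Bob, together with the antipodal outputs. Every pair of an Alice output and a Bob output arises in this way for some $J$.

Let $\mu$ be the measure on paths with at most six unit steps per period that is Lebesgue measure in the step positions and counting measure in the step signs and the initial value. It is invariant under rotation and reflection. Its kernel $k_\mu=\int ab\,d\mu$ is therefore an even function of $\Delta$, and it is polynomial between the points $\Delta\equiv\pi/4\pmod{\pi/2}$.

Let $j$ be the increment of $J$ over an interval of small length $\ell$. Averaged over the initial value, the correlation at $\Delta=\pi/4\pm\ell$ is $1-|1\pm j|/2$ for $|j|\le2$. Hence

$$k_\mu(\tfrac\pi4\pm\ell)=\tfrac12\int(1\mp j)\,d\mu-\mu\{j=\mp2\}+O(\ell^3).$$

Here $\int j\,d\mu$ is linear in $\ell$. So $k_\mu$ is $C^2$ if the coefficients of $\ell^2$ in $\mu\{j=2\}$ and $\mu\{j=-2\}$ agree. We arrange this by increasing the weight of either the paths consisting of two up-steps or those consisting of six down-steps. We then normalize $\mu$ to a probability measure.

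Now $k_\mu(\pi/4)=1/2$, and the Fourier coefficients of $k_\mu$ are $O(m^{-4})$. By (i), $(1+\epsilon)e_1-\epsilon k_\mu$ is local for some fixed $\epsilon>0$. Let $\nu$ be a signed measure of total mass zero with $|\nu|\le M\mu$. Mixing the last kernel with $k_{\mu+\nu/M}$ in the ratio $1:\epsilon$ shows that

$$rr'k_\nu\text{ has cost }CM. \tag{21}$$

It remains to express $D$ through such measures.

**Values and slopes on the lines $\Delta=\pm\pi/4$.** The gradient condition allows us to define the $\pi$-periodic functions

$$F(\alpha)=\partial_\alpha D(\alpha,\alpha+\tfrac\pi4)=-\partial_\alpha D(\alpha,\alpha-\tfrac\pi4),$$

$$G(\beta)=-\partial_\beta D(\beta-\tfrac\pi4,\beta)=\partial_\beta D(\beta+\tfrac\pi4,\beta).$$

Their means agree, because $F(\alpha)-G(\alpha+\pi/4)$ is the derivative of the periodic function $D(\alpha,\alpha+\pi/4)$. We make both means zero by subtracting a multiple of $\cos\Delta+\cos3\Delta$. This kernel satisfies the hypotheses, has $F=G=2\sqrt2$, and is of type (i).

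Let $f,g$ be $\pi$-periodic primitives of $F,G$. Let $\omega$ be smooth, antiperiodic, and equal to $1$ on $[\pi/8,7\pi/8]$. Put

$$k(\alpha,\beta)=\omega(\beta-\alpha)\,[f(\alpha)-g(\beta)].$$

Then $\mathcal B[k]=0$ at standard quadruples, and $D-k$ has zero gradient on the two lines. Its constant values there are opposite, since $\mathcal B[D-k]=0$. Adding a constant to $f$ makes both values zero.

By antiperiodicity,

$$k(\alpha,\beta)=\frac14\int_0^\pi\!\!\int_0^\pi(\partial_\alpha\partial_\beta k)(\lambda,\lambda')\,\operatorname{sgn}\sin(\alpha-\lambda)\,\operatorname{sgn}\sin(\beta-\lambda')\,d\lambda\,d\lambda'.$$

The integrand is $\pi$-periodic in $\lambda'$ and vanishes unless $|\lambda'-\lambda|\le\pi/8$ modulo $\pi$. For $|\lambda'-\lambda|\le\pi/8$, the two responses form a path with two up-steps. So $k=k_\nu$ with $|\nu|\le C\|D\|_{C^2}\,\mu$. The mass of $\nu$ is $\mathcal B[k]/2=0$, and (21) applies.

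**The remaining part.** The difference $D-k$ vanishes with its gradient on all lines $\Delta\equiv\pi/4\pmod{\pi/2}$. A fixed smooth partition of unity splits it into pieces supported, up to shifts by $\pi$, in squares of side $\pi/32$.

For each square, choose an odd $l$ such that Bob's label $\psi=\beta-l\pi/4$ satisfies $|\psi-\alpha|\le\pi/4$ at the center. Cut the piece along $\psi=\alpha$. Each part $P$ has a Lipschitz gradient, because the piece vanishes to first order on the cut. Suppose that $P$ is supported in $\alpha\le\psi$; the other case is its mirror image.

Choose $\alpha_0$ uniformly in the interval of length $\pi/32$ just below the $\alpha$-range of the square. Choose $\psi_0$ likewise just above its $\psi$-range. Then

$$P(\alpha,\psi)=-\mathbb E\iint_{\alpha_1<\psi_1}(\partial_\alpha\partial_\psi P)(\alpha_1,\psi_1)\,\mathbf 1_{(\alpha_0,\alpha_1)}(\alpha)\,\mathbf 1_{(\psi_1,\psi_0)}(\psi)\,d\alpha_1d\psi_1. \tag{22}$$

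The labels $\alpha_0<\alpha_1<\psi_1<\psi_0$ lie in a fixed interval of length $3\pi/8$. On this interval, let the path take a constant value whose two neighbors flip the entries $0$ and $l$. Place two up-steps uniformly in the rest of the period.

Now flip Alice's output on $(\alpha_0,\alpha_1)$, Bob's on $(\psi_1,\psi_0)$, both, or neither. The intervals are disjoint, so all four strategies are paths with at most six steps. The alternating sum of their kernels is $\pm4$ times the product of indicators in (22), extended antiperiodically.

All step positions have bounded densities. Hence $P=k_\nu$ with mass zero and $|\nu|\le C\|D\|_{C^2}\,\mu$. By (21), the stability property follows.

**Unequal correlations.** Relabel the settings so that $T=\mathrm{diag}(t_1,t_2,t_3)$, and suppose first that $t_1^2+t_2^2=1$. With $\mathbf c_\varphi=(\cos\varphi,\sin\varphi,0)$, parametrize the two equators by

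$$x(\alpha)=\frac{T\mathbf c_\alpha}{|T\mathbf c_\alpha|},\qquad y(\beta)=\sum_\pm|T\mathbf c_{\beta\pm\pi/4}|\;\mathbf c_{\beta\pm\pi/4}. \tag{23}$$

These are antiperiodic unit vectors. As $\delta\to0$ they converge smoothly to $\mathbf c_\alpha$ and $\mathbf c_\beta$, so for small $\delta$ they define new azimuths on the two spheres. In these coordinates,

$$x\cdot Ty=rr'(e_1+D)+t_3zz',\qquad \|D\|_{C^2}\le C\delta.$$

Moreover, $y(\varphi+\frac\pi4)+y(\varphi-\frac\pi4)=2|T\mathbf c_\varphi|\,\mathbf c_\varphi$. At every standard quadruple this gives

$$\mathcal B[e_1+D]=2|T\mathbf c_\varphi|^2+2|T\mathbf c_{\varphi+\pi/2}|^2=2.$$

This is the maximal value [5], so the gradient vanishes there. The same is true of $e_1$. Thus $D$ satisfies the hypotheses of the stability property, and $rr'D$ has cost $C\delta$.

**Marginals.** Write $\mathbf n_A\cdot x=rf(\alpha)+n_{A,3}z$ and $\mathbf n_B\cdot y=r'g(\beta)+n_{B,3}z'$. Here $f$ and $g$ are antiperiodic, with $C^2$ norms at most $C\delta$. Each part can be produced by a model with correlation $K_0$.

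For the equatorial parts, multiply the density of $(\lambda,\lambda')$ in the term $H$ of (8) by $1+F(\lambda)+G(\lambda')$, with new antiperiodic functions $F,G$. The normalization and the correlation do not change. For odd $m$, the Fourier coefficients of the two marginals become

$$\pm\frac{2}{\pi m\eta_1}(F_m+\hat w_mG_m),\qquad \pm\frac{2}{\pi m\eta_1}(G_m+\hat w_mF_m).$$

Since $|\hat w_m|\le2\sqrt2/3<1$, we can match $f$ and $g$ with $|F|+|G|\le C(\|f\|_{C^2}+\|g\|_{C^2})$. For small $f,g$ the density stays nonnegative.

For Alice's axial part, take a model $(a,b)$ of $K_{t_0}$. Let Bob answer $r'[b(\mathbf c_\beta)-b(-\mathbf c_\beta)]/2$, which gives the correlation $K_0$. Multiply both answers by a shared sign whose conditional mean is $b(0,0,1)$, and average over common rotations about the axis. Alice's marginal is then $t_0z$, and Bob's is zero. Rescaling $z$ gives any coefficient in $[-t_0,t_0]$. Bob's axial part is obtained in the same way.

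Fix $\epsilon_0>0$ with $(1-4\epsilon_0)t_0\ge7/16$. Give weight $1-4\epsilon_0$ to $K_{t_3/(1-4\epsilon_0)}$. Give weight $\epsilon_0$ to $K_0+rr'D/\epsilon_0$, and to each of the three marginal models with its target multiplied by $1/\epsilon_0$. For small $\delta$ all five models exist, and their mixture satisfies (2).

If $t_1^2+t_2^2<1$, write $(t_1,t_2)$ as a multiple of a unit vector $(\hat t_1,\hat t_2)$ with $\hat t_1\ge\hat t_2\ge(1-\delta)\hat t_1$. The construction never used positivity of the state. It therefore applies, with the given marginals, to both $\mathrm{diag}(\hat t_1,\hat t_2,t_3)$ and $\mathrm{diag}(-\hat t_1,-\hat t_2,t_3)$. A mixture of these two gives $T$, which completes the proof of the main result.

## V. Mode-entangled states in correlated random waveguides

In the weak-coupling limit, and in the frame that follows the mode beat, a random waveguide of length $L$ multiplies the Bloch vector by $\mathrm{diag}(e^{-\gamma L},e^{-\gamma L},e^{-2\gamma L})$. This is Eq. (16) of [1], with $\gamma$ the mode-coupling rate.

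Let the perturbations of two identical waveguides have correlation coefficient $c\in[0,1]$. Independent waveguides have $c=0$, and waveguides that share all their bends have $c=1$. In the same limit,

$$\frac{d\rho}{dL}=-\frac\gamma4\sum_{j=x,y}\Big([\sigma_j^A,[\sigma_j^A,\rho]]+[\sigma_j^B,[\sigma_j^B,\rho]]+2c\,[\sigma_j^A,[\sigma_j^B,\rho]]\Big). \tag{24}$$

This equation retains the exchange of mode populations, which the two-waveguide density matrix in Eq. (31) of [1] omits. It describes an average over local rotations, so a state that has become local stays local. Let $L_*$ be the length at which this happens.

Launch the state $(|\mathrm{TE}_0\rangle|\mathrm{TE}_1\rangle+|\mathrm{TE}_1\rangle|\mathrm{TE}_0\rangle)/\sqrt2$. The marginals remain zero, and $T=\mathrm{diag}(v,v,-t)$ with

$$\frac{dv}{dL}=-2\gamma(v+ct),\qquad \frac{dt}{dL}=-4\gamma(t+cv),\qquad v(0)=t(0)=1. \tag{25}$$

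Positivity of the state gives $t\ge2v-1$. So $v$ decreases strictly until it reaches $1/\sqrt2$, and CHSH is violated before that point. Along the way,

$$\frac{d(t-2v)}{dL}=4\gamma(1-c)(v-t)\le4\gamma(1-c)(1-v).$$

When $v$ reaches $1/\sqrt2$, we therefore have

$$t\le\sqrt2-1+\int_{1/\sqrt2}^1\frac{2(1-c)(1-v)}{v+c(2v-1)}\,dv. \tag{26}$$

The integral decreases with $c$ and is less than $0.0213$ at $c=0.7$. Thus $t<7/16$ for $c\ge0.7$, and Section III applies.

*For $c\ge0.7$, the output state is local exactly for $L\ge L_*$, where $L_*$ is the first solution of $v(L)=1/\sqrt2$.*

For $c=1$, the solution of (25) is $v=(1+2e^{-6\gamma L})/3$ and $t=2v-1$. Hence

$$L_*=\frac1{6\gamma}\ln\frac{4+6\sqrt2}{7}\approx\frac{0.0964}\gamma. \tag{27}$$

The state remains entangled up to the much greater length $\ln4/(6\gamma)\approx0.231/\gamma$.

The same correlations arise when one half of a Bell pair passes through the two-Pauli channel $\rho\mapsto(1-p)\rho+\frac p2(\sigma_x\rho\sigma_x+\sigma_y\rho\sigma_y)$. Here $v=1-p$, and the state is separable for $p\ge1/2$. It is therefore local if and only if $p\ge1-1/\sqrt2$.

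For independent waveguides, $v=e^{-2\gamma L}$ and $t=v^2$. An exact answer by this route would require $K_{1/2}$ to be local, which we have not proved. The Werner kernel $0.69106\,x\cdot y$ is local, however [10]. Mixing it with $K_{7/16}$ in the ratio $23:77$ gives a local kernel with $v>0.7034$ and $t>0.4958>0.7034^2$. Together with the CHSH bound, this yields

$$0.1732<\tfrac14\ln2\le\gamma L_*<0.1760. \tag{28}$$

Using Krivine's $K_0$ in place of $K_{7/16}$ gives only about $0.181$ on the right.

## VI. Conclusions

On an open set of two-qubit states, the CHSH inequality alone decides whether all projective measurements can be simulated classically. The boundary of the local states there is the surface $t_1^2+t_2^2=1$, which lies strictly inside the entangled and steerable states. This fixes the simulation length exactly for strongly correlated random waveguides, and to within 1.6% for independent ones.

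We have not estimated $\delta$ or treated general measurements. The largest $t$ for which $K_t$ is local also remains unknown. It exceeds $7/16$ by Section III and is less than $1/\sqrt2$ by [8]. If it is at least $1/2$, the length for independent waveguides is exactly $\ln2/(4\gamma)$.
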